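\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Def}{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cyl}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\begin{document}
\title{Cohn-Vossen theory for manifolds with decaying Weyl curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider complete manifolds of dimension $n\ge4$ whose Ricci curvature is nonnegative outside a compact set. If the Weyl tensor is $O(r^{-2})$, we prove Yau's bound for the integral of the scalar curvature, which is false in general. If it is $o(r^{-2})$, we show that the normalized integral converges to an explicit sum over the ends, and that this decay rate is optimal. Neither conformal flatness nor a lower volume bound is assumed.
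\end{abstract}

\section{Introduction}

The total curvature of an open surface is determined by its topology and its geometry at infinity. If $(M^2,g)$ is complete and has nonnegative curvature outside a compact set, the work of Cohn-Vossen \cite{CV1935}, Huber \cite{Hu1957}, Hartman \cite{Ha1964} and Finn \cite{Fi1965} gives
\[
\int_M R_g\,d\mu_g=4\pi\Big(\chi(M)-\sum_j\nu_j\Big),
\]
where $\nu_j$ is the asymptotic area ratio of the $j$th end. We prove a formula of this kind in dimensions $n\ge4$, also under hypotheses made only at infinity.

We write $B^g_l(x)$ for geodesic balls, $V_g$ for volume, and $R_g$, $W_g$ for the scalar and Weyl curvatures. The Euclidean metric is $g_e$, its balls are $B_\rho(z)$ and $B_\rho=B_\rho(0)$, and $\omega_n$ is the volume of $B_1$. Manifolds are connected, and $r=d_g(p,\cdot)$ for a fixed point $p$. The asymptotic volume ratio of an end $E$ is
\[
\nu_E=\lim_{l\to\infty}\frac{V_g(E\cap B^g_l(p))}{\omega_nl^n},
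\]
and $\nu$ is the sum of these ratios. Constants $C,c>0$ depend only on $n$ unless otherwise indicated.

Yau \cite{Yau1992} asked whether every complete noncompact manifold with $Ric_g\ge0$ satisfies
\begin{equation}\label{yau}
\limsup_{l\to\infty}\,l^{2-n}\int_{B^g_l(p)}R_g\,d\mu_g<\infty .
\end{equation}
The answer is negative. Hao and Zhu \cite{HZ2026} and Xu \cite{Xu2026a} found counterexamples in dimension three, and Cheng \cite{Ch2026} found counterexamples with a pole for every $n\ge4$. The bound does hold under nonnegative sectional curvature by Petrunin \cite{Pet2009}, and in that case Xu \cite{Xu2026b} showed that the limit exists. Xu \cite{Xu2026c} also proved (\ref{yau}) when $\nu>0$.

The closest earlier result is due to Ma \cite[Theorem 1.3]{Ma2026}; see Deng \cite{De2026} for related estimates. Ma proved that if $n\ge4$, $Ric_g\ge0$ and $W_g\equiv0$, then the limit in (\ref{yau}) exists and equals
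\begin{equation}\label{ma}
(n-1)|\Sp^{n-1}|\big(\nu^{\frac{n-3}{n-1}}-\nu\big).
\end{equation}
His proof starts from the classification of Zhu \cite{Zh1994} and Carron and Herzlich \cite{CH2006}, which needs both hypotheses on all of $M$. He raised the problem of going beyond conformal flatness, and suggested quasiconformal maps as a tool.

Our first result, proved in Sections 2--4, is a local estimate that allows collapse.

\begin{thm}\label{local}
Let $(M^n,g)$, $n\ge4$, be noncompact. Suppose that $B^g_1(x)$ is relatively compact and that $Ric_g\ge-g$ and $|W_g|\le1$ on it. Then
\[
\int_{B^g_{1/2}(x)}|R_g|\,d\mu_g\le C\,V_g(B^g_1(x))^{\frac{n-3}{n-1}}.
\]
\end{thm}

Thin cylinders show that the exponent is optimal. The remaining results are proved in Section 5. The second describes the ends with Euclidean volume growth.

\begin{thm}\label{ends}
Let $(M^n,g)$, $n\ge4$, be complete, with $Ric_g\ge0$ outside a compact set and $|W_g|=o(r^{-2})$. Let $E$ be an end with $\nu_E>0$. Then there is a finite group $\Gamma\subset O(n)$, acting freely on $\Sp^{n-1}$, such that $E$ is diffeomorphic near infinity to $(0,\infty)\times\Sp^{n-1}/\Gamma$. The tangent cone of $E$ at infinity is unique and equals
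\[
dr^2+\theta^2r^2g_{\Sp^{n-1}/\Gamma},\qquad \theta^{n-1}=|\Gamma|\,\nu_E\le1 .
\]
\end{thm}

The third result is our main theorem.

\begin{thm}\label{main}
Let $(M^n,g)$, $n\ge4$, be complete and noncompact, with $Ric_g\ge0$ outside a compact set. Let $\nu_1,\dots,\nu_k$ be the asymptotic volume ratios of its ends.
\begin{itemize}
\item[(i)] If $|W_g|=O(r^{-2})$, then (\ref{yau}) holds. If also $\nu=0$, the limit exists and is $0$.
\item[(ii)] If $|W_g|=o(r^{-2})$, then
\[
\lim_{l\to\infty}l^{2-n}\int_{B^g_l(p)}R_g\,d\mu_g
=(n-1)|\Sp^{n-1}|\sum_{j:\,\nu_j>0}\Big(|\Gamma_j|^{-\frac2{n-1}}\,\nu_j^{\frac{n-3}{n-1}}-\nu_j\Big),
\]
where $\Gamma_j$ is the fundamental group at infinity of the $j$th end.
\end{itemize}
\end{thm}

Under Ma's hypotheses, $\nu>0$ forces $M$ to be diffeomorphic to $\R^n$ by \cite{CH2006}, so (ii) reduces to (\ref{ma}). The factor $|\Gamma_j|$ is needed even when $Ric_g\ge0$ everywhere. For the Ricci-flat Eguchi--Hanson metric, $|\Gamma|=2$ and $\nu=1/2$, so our formula gives $0$ while (\ref{ma}) is positive.

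The fourth result shows that the decay rate in (ii) cannot be weakened.

\begin{thm}\label{sharp}
For every $n\ge4$ and $\eps>0$ there is a complete metric on $\R^n$ with $Ric_g\ge0$, $\nu>0$ and $|W_g|\le\eps r^{-2}$ for which $l^{2-n}\int_{B^g_l(p)}R_g\,d\mu_g$ has no limit.
\end{thm}

The proofs replace the global conformal coordinates of \cite{Ma2026} by almost conformal immersions, which unwrap short loops. We show that near each point either such an immersion of definite size exists, or there is a thin neck. Necks are then continued into tubes, on which the curvature can be summed. The blow-up arguments follow the patterns of Anderson \cite{An1990} and Perelman \cite{Per2002}. The $n$-Laplace inequality for the conformal factor comes from Ma and Qing \cite{MQ2021}.

In dimension three $W_g$ vanishes identically, so Theorems \ref{local} and \ref{main} fail there by the counterexamples above. We do not treat the analogous three-dimensional problem with a decaying Cotton tensor, or integral smallness of $W_g$.

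\section{Conformal charts}

In Sections 2--4 all manifolds are noncompact and of dimension $n\ge4$, but they need not be complete. Local isometries need not be covering maps. We say that $g$ is \emph{$\kappa$-controlled} on a ball if the ball is relatively compact and $Ric_g\ge-\kappa g$, $|W_g|\le\kappa$ on it. Unless otherwise stated, a metric on a subset of $\R^n$ is written as $G=e^{2w}h$ with $\det h=1$.

\subsection{Lifts, multiplicity and higher integrability}

\begin{lem}\label{lift}
Let $P\subset\R^n$ be a ball or a spherical shell, let $q>n$, and let $\phi:P\to M$ be an immersion with $\phi^*g\le f^2g_e$. Let $\pi:Q\to M$ be a local isometry with $\pi(y)=\phi(z)$. There is $C(P,q)$ such that, if the ball of radius $C(P,q)\|f\|_{L^q(P)}$ about $y$ is relatively compact, then $\phi=\pi\circ\sigma$ for a map $\sigma:P\to Q$ with $\sigma(z)=y$. For a ball of radius $\rho$ one can take $C(P,q)=C(q)\rho^{1-n/q}$.
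\end{lem}

\begin{proof}
Let $P$ be convex, and put $P_\lambda=z+\lambda(P-z)$. Suppose $\sigma$ exists on $P_\lambda$ with $\lambda<1$. The function $d(y,\sigma(\cdot))$ has gradient at most $f$, so Morrey's inequality keeps $\sigma(P_\lambda)$ in a fixed compact set. The lifts of the segments from $z$ therefore continue to $\partial P_\lambda$ and slightly beyond. Thus $\sigma$ exists on $P$.

A shell is the union of two sets that are bi-Lipschitz diffeomorphic to convex sets and have a connected intersection containing $z$. The two lifts agree on the intersection.
\end{proof}

\begin{lem}\label{mult}
Let $\pi:T\to M$ be a local isometry with $\pi(\tilde y)=y$. Suppose $B^T_{10l}(\tilde y)$ is relatively compact and has $Ric\ge-l^{-2}$. Then $V(B^g_l(y))\le V(B^T_l(\tilde y))$, and for $f\ge0$,
\[
\fint_{B^g_l(y)}f\le C\fint_{B^T_{3l}(\tilde y)}f\circ\pi .
\]
The multiplicity of $\pi$ on $B^T_l(\tilde y)$ is at most $Cl^n/V(B^g_l(y))$.
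\end{lem}

\begin{proof}
Let $y$ have $k$ preimages in $B^T_{2l}(\tilde y)$. By lifting paths, each point of $B^g_l(y)$ has at least $k$ preimages in $B^T_{3l}(\tilde y)$ and at most $k$ in $B^T_l(\tilde y)$. Hence
\[
k\int_{B^g_l(y)}f\le\int_{B^T_{3l}(\tilde y)}f\circ\pi,\qquad V(B^g_l(y))\le V(B^T_l(\tilde y))\le kV(B^g_l(y)).
\]
Now apply the Bishop--Gromov inequality in $T$.
\end{proof}

\begin{lem}\label{gehring}
For $v>0$ there are $q(v)>n$, $c(v)$ and $C(v)$ with the following property. Let $G=e^{2w}h$ on $U\subset\R^n$, with $g_e/2\le h\le2g_e$. Suppose $B^G_{10l}(y)$ is relatively compact and has $Ric\ge-l^{-2}$, and $V(B^G_l(y))\ge vl^n$. Then every Euclidean ball $B$ with $2B\subset B^G_{c(v)l}(y)$ satisfies
\[
\Big(\fint_Be^{q(v)w}dx\Big)^{1/q(v)}\le C(v)\fint_{2B}e^w\,dx .
\]
\end{lem}

\begin{proof}
The local Sobolev inequality \cite[Theorem 3.1]{SC1992} gives $\|f\|_{2n/(n-2)}\le C(v)\|\nabla f\|_2$, with respect to $G$, for $f$ supported in $B^G_{c(v)l}(y)$. Here the zeroth order term has been absorbed by taking $c(v)$ small. For a Euclidean cutoff function this reads
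\[
\Big(\fint_Be^{nw}dx\Big)^{1/n}\le C(v)\Big(\fint_{2B}e^{(n-2)w}dx\Big)^{1/(n-2)} .
\]
Gehring's lemma \cite[Chapter V]{Gi1983} raises the exponent on the left. Interpolation and the standard iteration lower the exponent on the right to $1$.
\end{proof}

\subsection{Compactness of charts}

\begin{Def}
Let $\Lambda\ge10$ and $q=n+1/\Lambda$. A \emph{$\Lambda$-chart of size $s$ at $x$} is an immersion $\phi:B_1\to M$ with $\phi(0)=x$ and $\phi^*g=s^2e^{2w}h$, where
\[
g_e/2\le h\le2g_e,\qquad w\ge0,\qquad\Big(\fint_{B_1}(e^w+|\partial h|)^qdx\Big)^{1/q}\le\Lambda .
\]
\end{Def}

The image of such a chart lies within distance $C(\Lambda)s$ of $x$.

\begin{Def}
Smooth metrics $G_i=e^{2w_i}h_i$ on $U\subset\R^n$ \emph{converge conformally} to $e^{2w}g_e$, with exponent $q>n$, if $Ric_{G_i}\ge-\kappa_iG_i$ and $|W_{G_i}|\le\kappa_i$ with $\kappa_i\to0$, and if on compact subsets
\begin{itemize}
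\item $h_i\to g_e$ in $W^{1,q}$ and $w_i\to w$ in $L^1$;
\item $w_i$ is bounded below and $e^{w_i}$ is bounded in $L^q$.
\end{itemize}
\end{Def}

This notion is invariant under M\"obius maps, so it makes sense on subsets of $\Sp^n$.

We shall use the \emph{scalar-flat gauge}. Let $h$ be close to $g_e$ in $W^{1,q}$ on a ball. Since $q>n$ and $R_h=\partial(O(\partial h))+O(|\partial h|^2)$, the conformal Laplacian of $h$ is a small perturbation of the flat one as a map $W^{1,q}_0\to W^{-1,q}$. Solving the Dirichlet problem gives a smooth $f>0$ such that $f^{4/(n-2)}h$ is scalar-flat and $\|f-1\|_{W^{1,q}}\le C\|h-g_e\|_{W^{1,q}}$.

\begin{lem}\label{compact}
Let $\phi_i$ be $\Lambda$-charts of size $1$, with $Ric\ge-\kappa_i$ and $|W|\le\kappa_i$ on their images, where $\kappa_i\le1$. There is $\rho=\rho(\Lambda)>0$ such that the following hold.
\begin{itemize}
\item[(a)] The metrics $\phi_i^*g_i$ satisfy $\int_{B_\rho}|R|\,d\mu\le C(\Lambda)$.
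\item[(b)] Suppose $\kappa_i\to0$. After passing to a subsequence and composing with embeddings $B_\rho\to B_1$ that fix $0$, we obtain immersions $F_i$ such that $F_i^*g_i$ converges conformally to some $e^{2w}g_e$, with exponent $q=n+1/\Lambda$ and $w_i\ge-C(\Lambda)$. Moreover $w_i\to w$ in $W^{1,2}_{loc}$, and as distributions
\begin{equation}\label{ric}
(n-2)\nabla^2w+(\Delta w)g_e+(n-2)\big(|\nabla w|^2g_e-dw\otimes dw\big)\le0 .
\end{equation}
If $w$ is smooth, the measures $R\,d\mu$ converge weakly to that of $e^{2w}g_e$.
\end{itemize}
\end{lem}

\begin{proof}
Constants here depend on $\Lambda$. We shrink the ball several times and do not normalize $\det h$ until the end.

\emph{The conformal class.} After a linear change and a dilation of a small ball, $h$ is as close to $g_e$ in $W^{1,q}$ as we wish. Pass to the scalar-flat gauge, and then to harmonic coordinates, which are $W^{2,q}$-close to the given ones. Since $|W_h|_h=e^{2w}|W_G|_G$, we have $\|W_h\|_{L^{q/2}}\le C\kappa$. The formula for $W_h$, the equation $R_h=0$ and the derivative of the harmonic gauge condition form a system
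\[
P(h)\partial^2h=Q(h)(\partial h,\partial h)+W_h .
\]

The symbol of $P(g_e)$ is injective (compare \cite{LS2016}). Indeed, let a symmetric tensor $k$ lie in its kernel at a unit covector $\xi$. The linearized curvature depends only on the restriction $k'$ of $k$ to $\xi^\perp$. The scalar curvature equation gives ${\rm tr}\,k'=0$. The component $W(\xi,\cdot,\xi,\cdot)$ is then a nonzero multiple of $\frac{n-3}{n-2}k'$, so $k'=0$. Finally, the gauge condition $k\xi=\frac12({\rm tr}\,k)\xi$ gives $k=0$. Interior $L^p$ estimates now bound $h$ in $W^{2,q/2}$.

\emph{The conformal factor.} Put $f=|Ric_h|+\kappa e^{2w}$, which is bounded in $L^{q/2}$. With derivatives taken with respect to $h$, the lower Ricci bound gives
\begin{equation}\label{rich}
(n-2)\nabla^2w+(\Delta w)h+(n-2)\big(|\nabla w|^2h-dw\otimes dw\big)\le Ric_h+\kappa e^{2w}h\le fh .
\end{equation}
Evaluating on $\nabla w$ gives ${\rm div}(|\nabla w|^{n-2}\nabla w)\le f|\nabla w|^{n-2}$. Let $\tilde w=w+C\ge1$ and let $\chi$ be a cutoff function. Testing with $\chi^n\tilde w^{1-n}$ and using Young's inequality, we get
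\[
\int\chi^n|\nabla\log\tilde w|^n\le C\int\big(|\nabla\chi|^n+f^{n/2}\big)\le C .
\]
Since $\tilde w$ is bounded in every $L^p$, the gradient $\nabla w$ is bounded in $L^s$ for every $s<n$. By (\ref{rich}), $\Delta w\le Cf$ and $|\nabla^2w|\le C(f+|\Delta w|)$. So $w$ is also bounded in $W^{2,1}$ on a smaller ball. Integration by parts gives
\begin{equation}\label{scal}
\int\chi R_G\,d\mu_G=\int e^{(n-2)w}\Big(\chi R_h+2(n-1)\langle\nabla\chi,\nabla w\rangle+(n-1)(n-2)\chi|\nabla w|^2\Big)d\mu_h .
\end{equation}
For $s$ close to $n$ we have $\frac{n-2}q+\frac2s<1$, so the right side is bounded. As $R_G\ge-n\kappa$, this proves (a).

\emph{The limit.} The embedding $W^{2,q/2}\subset W^{1,q}$ is compact, so $h_i$ subconverges in $W^{1,q}$. The limit solves the system above with $W_h=0$. By elliptic regularity it is smooth, with uniform bounds on all derivatives. By Weyl's theorem, a smooth change of coordinates and of conformal factor turns it into $g_e$ on a ball of uniform size. After this change, $Ric_{h_i}\to0$ weakly in $L^{q/2}$.

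By Rellich's theorem $w_i$ subconverges in $W^{1,1}$, hence in $W^{1,s}$ for all $s<n$. Also $e^{w_i}$ converges in $L^{q'}$ for all $q'<q$. We can therefore pass to the limit in (\ref{rich}) and (\ref{scal}). Normalizing $\det h_i=1$ changes $w_i$ by $o(1)$ in $W^{1,q}$.
\end{proof}

\begin{lem}\label{dist}
Let $G_i$ converge conformally to $e^{2w}g_e$.
\begin{itemize}
\item[(a)] If $w\ge w_0$ a.e.\ with $w_0$ continuous, then $w_i\ge w_0-o(1)$ uniformly on compact sets.
\item[(b)] Locally, $c|z-z'|\le d_{G_i}(z,z')\le C|z-z'|^{1-n/q}$ with constants independent of $i$. Every limit $d$ of these distances satisfies $|\nabla d(z,\cdot)|\le e^w$ a.e. If $w$ is continuous, local distances and volumes converge to those of $e^{2w}g_e$.
\end{itemize}
\end{lem}

\begin{proof}
Use the scalar-flat gauge on a small ball, which changes $w_i$ by a uniform $o(1)$. Then $H_i=e^{(n-2)w_i/2}$ satisfies $\Delta_{h_i}H_i\le C\kappa_ie^{2w_i}H_i$. Let $a$ be a constant less than $\inf e^{(n-2)w_0/2}$. The function $(a-H_i)^+$ tends to $0$ in $L^2$, and it is a subsolution with right side tending to $0$ in $L^{q/2}$. By \cite[Theorem 8.17]{GT2001} it tends to $0$ locally uniformly. This proves (a). Part (b) follows from Morrey's inequality, the convergence of $e^{w_i}$ in $L^{q'}$ for $q'<q$, and (a).
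\end{proof}

\begin{lem}\label{trans}
Let $F_i:U\to M_i$ and $F_i':U'\to M_i$ be immersions whose induced metrics converge conformally with exponent $q$. Suppose $F_i(z_i)=F'_i(z'_i)$, with $z_i\to z\in U$ and $z_i'\to z'\in U'$. Then on a ball $B_\rho(z)$ there are embeddings $\tau_i$ with
\[
F_i=F_i'\circ\tau_i,\qquad\tau_i(z_i)=z_i' .
\]
They subconverge in $W^{2,q}$ to a M\"obius map $\gamma$, which is an isometry of the limit metrics. The radius $\rho$ is uniform when $z,z'$ range over compact sets. If $P\Subset U$ is a simply connected smooth domain containing $z$ and $\gamma(\bar P)\subset U'$, then $\tau_i$ extends to $P$ for large $i$ and converges there to $\gamma$.
\end{lem}

\begin{proof}
Lemma \ref{lift} gives $\tau_i$ on a ball of fixed radius, and also a lift in the opposite direction. Both families are equicontinuous by Lemma \ref{dist}(b), and they are inverse to each other on smaller balls. In particular the Euclidean volume of the image of a fixed small ball under $\tau_i$ is bounded above and below.

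In scalar-flat gauges, $\tau_i^*h_i'=\lambda_i^{4/(n-2)}h_i$ with $\lambda_i>0$ harmonic for $h_i$. By the volume bounds and Harnack's inequality, $\lambda_i$ subconverges in $W^{1,q}$ to a positive harmonic function. The transformation law for the Christoffel symbols then shows that $\tau_i$ subconverges in $W^{2,q}$ to a smooth conformal map. This map is M\"obius by Liouville's theorem.

For the last assertion, continue $\tau_i$ along finite chains of balls. A M\"obius map is determined by its germ, so the limit is always $\gamma$. The monodromy theorem makes the continuation single-valued.
\end{proof}

\section{Blow-up limits}

\subsection{Classification}

The next lemma is a version for rough metrics of the classification in \cite{Zh1994,CH2006}. We use Zorich's global homeomorphism theorem \cite{Zo1992}, in the form stated in \cite{HP2004}: \emph{for $n\ge3$, a quasiregular local homeomorphism from an $n$-parabolic manifold to a simply connected manifold is injective.} Here $n$-parabolic means that a closed ball has zero $n$-capacity.

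\begin{lem}\label{model}
Let $N$ be a connected manifold, possibly compact, with a local diffeomorphism $\Phi:N\to\Sp^n$. Let $g_N$ be a conformal metric on $N$ that is locally of the form $e^{2w}g_e$, where $w\in W^{1,2}$ is bounded below, satisfies (\ref{ric}), and has $e^w\in L^q$ for some $q>n$. Suppose there is a continuous proper function $b\ge0$ in $W^{1,1}_{loc}(N)$ with $|db|_{g_N}\le1$ a.e. Then $\Phi$ is injective, and up to a M\"obius map one of the following holds.
\begin{enumerate}
\item $N=\Sp^n$.
\item $N=\R^n\setminus\{0\}$, and $g_N$ is a multiple of the cylinder metric $|x|^{-2}g_e$.
\item $N=\R^n$ and $g_N=e^{2w}g_e$. The mean $\bar w(\rho)$ of $w$ over $\partial B_\rho$ is concave in $\log\rho$, with limiting slope $-m\in[-1,0]$ at infinity. We have
\begin{equation}\label{harnack}
w\ge\bar w(\rho)-C_1\ \text{ on }B_{2\rho},\qquad\fint_{B_{2\rho}}e^w\le C_1e^{\bar w(\rho)},
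\end{equation}
with $C_1=C_1(n)$, and
\begin{equation}\label{blowdown}
e^{w(\rho x)-\bar w(\rho)}\to|x|^{-m}\quad\text{in }L^{2n}_{loc}(\R^n\setminus\{0\})\text{ as }\rho\to\infty .
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
If $N$ is compact, then $\Phi$ is a covering and we are in case 1. Assume that $N$ is noncompact.

\emph{Injectivity.} Write $g_N=e^{2u}g_S$ with $g_S=\Phi^*g_{\Sp^n}$. Rotations close to the identity act on any given compact subset of $N$. Let $u_\eps$ and $b_\eps$ be the averages of $u$ and $b$ against a standard mollifier of width $\eps$ on $SO(n+1)$.

The left side of (\ref{ric}), evaluated on a vector, is convex in the conformal factor. The same is true with background $g_S$. So the smooth metric $g_\eps=e^{2u_\eps}g_S$ has $Ric\ge0$ on the given compact set. By the trace of (\ref{ric}), $e^{(n-2)u/2}$ is a supersolution for the conformal Laplacian of $g_S$. The weak Harnack inequality therefore gives
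\[
|db_\eps|_{g_S}\le(e^u)_\eps\le Ce^{u_\eps}.
\]
Since $b$ is proper, for each $l$ the $g_\eps$-ball of radius $l$ about a fixed point $o$ stays in a fixed compact set as $\eps\to0$. Bishop's inequality applies to it.

A closed coordinate ball $K$ about $o$ has $g_\eps$-diameter at most some $l_0$ independent of $\eps$, by Morrey's inequality. A logarithmic cutoff between the radii $l_0$ and $l$ shows that the $n$-capacity of $K$, a conformal invariant, is at most $C(\log(l/l_0))^{1-n}$. So $N$ is $n$-parabolic and $\Phi$ is injective. We identify $N$ with its image. The set $Z=\Sp^n\setminus N$ has zero $n$-capacity, hence Hausdorff dimension $0$ \cite[Chapter 2]{HKM1993}. We may assume $\infty\in Z$.

\emph{The conformal factor.} The positive superharmonic function $e^{(n-2)w/2}$ extends across the polar set $Z\cap\R^n$. So $w$ is superharmonic on $\R^n$. The weak Harnack inequality and Jensen's inequality give (\ref{harnack}) about any center $z$. Evaluate (\ref{ric}) on the radial direction and put $t=\log|x-z|$. This gives
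\begin{equation}\label{cylsuper}
\big((n-1)\partial_t^2+\Delta_{\Sp^{n-1}}\big)w\le0,
\end{equation}
which also extends across $Z$. Thus $\bar w$ is concave and nonincreasing in $t$. Let its slopes at $t=-\infty$ and $t=\infty$ be $-m_0$ and $-m$, so that $0\le m_0\le m$.

If $m>1$, then (\ref{harnack}) shows that almost every ray has finite length near infinity. Almost every ray also avoids $Z$, and $b$ is locally absolutely continuous along it. This contradicts properness, so $m\le1$.

If $z\in Z$, the same argument at $z$ gives $m_0\ge1$, so $\bar w+t$ is constant. Then $w+t$ has constant means, so equality holds in (\ref{cylsuper}). It is bounded below by (\ref{harnack}), so it is constant by the Liouville theorem on the cylinder. This is case 2.

\emph{Asymptotics when $Z=\{\infty\}$.} The superharmonic functions $w_\rho(x)=w(\rho x)-\bar w(\rho)$ are locally bounded below, and their spherical means converge to $-m\log|x|$. So they subconverge in $L^1_{loc}$. By the Liouville argument just given, the limit is $-m\log|x|$.

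Let $\mu_\rho=-\Delta w_\rho$. Concavity of the means about $z$ says that $s^{2-n}\mu_\rho(B_s(z))$ is nondecreasing in $s$. For $z$ in a compact subset of $\R^n\setminus\{0\}$ and $s\le s_0$, this quantity is therefore at most $Cs_0^2+o(1)$ as $\rho\to\infty$. Locally, $w_\rho$ is the Newtonian potential of $\mu_\rho$ plus a uniformly bounded harmonic function. Taking $s_0$ small, \cite[Lemma 7.20]{GT2001} bounds $e^{w_\rho}$ in $L^{3n}_{loc}(\R^n\setminus\{0\})$. This gives (\ref{blowdown}).
\end{proof}

\subsection{Construction of limits}

We call a sequence $(M_i,g_i,x_i)$ \emph{regular} if it has two properties:
\begin{itemize}
\item $g_i$ is $\kappa_i$-controlled on $B^{g_i}_{1/\kappa_i}(x_i)$, with $\kappa_i\to0$;
\item for each $D$ there are $\Lambda$ and $s>0$ such that, for large $i$, every point of $B^{g_i}_D(x_i)$ has a $\Lambda$-chart of size $s$.
\end{itemize}
A regular sequence may collapse. The following construction plays the role of the groupoid limits of \cite{Lo2007}.

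\begin{prop}\label{limit}
For a regular sequence there are $(N,g_N)$ as in case 2 or 3 of Lemma \ref{model} and a point $o\in N$ with the following property. For each domain $\Omega\Subset N$ containing $o$, there are, along a subsequence, immersions $F_i:\Omega\to M_i$ and points $o_i\to o$ such that $F_i(o_i)=x_i$ and $F_i^*g_i\to g_N$ conformally.

For each $D$ there is a compact subset of $N$ which, for large $\Omega$ and $i$, contains the $F_i^*g_i$-ball of radius $D$ about $o_i$. If $\Lambda$ is independent of $D$, the exponent of convergence is $n+1/\Lambda$.
\end{prop}

\begin{proof}
We take all limits along a fixed nonprincipal ultrafilter. The compactness statements of Section 2 then hold without passing to subsequences.

\emph{The manifold.} A \emph{section} over an open set $U\subset\Sp^n$ is a sequence of immersions $F_i:U\to M_i$, with images at bounded distance from $x_i$, whose induced metrics converge conformally. Two sections have the same \emph{germ} at $z$ if $F_i=F_i'\circ\tau_i$ near $z$ with $\tau_i\to{\rm id}$. The space of germs has a local homeomorphism $\Phi$ to $\Sp^n$.

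This space is Hausdorff. Indeed, suppose two sections have the same germs at points $z_j\to z$. For large $j$, Lemma \ref{trans} extends $\tau_i$ from $z_j$ to a ball containing $z$, and the limit is still the identity.

By Lemma \ref{compact} there is a germ $o$ of a section through $x_i$. Let $N$ be its component. The limit metrics and the local limit distances of the sections agree on overlaps. They define $g_N$ and a length distance $d_N$ on $N$.

Consider a germ $(F,z)$ with $d_N(o,(F,z))\le D$. Apply Lemma \ref{compact} to charts at the points $F_i(z)$. By Lemma \ref{trans}, the resulting section represents $(F,z)$ after composition with a M\"obius map. Hence $g_N$ has the regularity required in Lemma \ref{model}, and the closed $d_N$-ball of some radius $c(D)$ about $(F,z)$ is compact. So $d_N$ is complete, and $b=d_N(o,\cdot)$ is proper by the Hopf--Rinow theorem.

Locally, $b$ is the infimum of countably many functions $b(z_j)+d_N(z_j,\cdot)$. So $|db|_{g_N}\le1$ by Lemma \ref{dist}(b). Now Lemma \ref{model} applies, and we identify $N$ with $\Phi(N)$.

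\emph{Gluing.} Suppose that sections $F^1,F^2$ over $U_1,U_2$ represent the germs of $N$, and that $U_1\cap U_2\subset\R^n$ is connected and simply connected. After a slight shrinking, Lemma \ref{trans} gives $F^1_i=F^2_i\circ\tau_i$ on the overlap, with $\tau_i\to{\rm id}$ in $W^{2,q}$. Take $\chi$ equal to $1$ near $U_1\setminus U_2$ and to $0$ near $U_2\setminus U_1$. The maps
\[
F^2_i\circ\big(\chi\tau_i+(1-\chi){\rm id}\big)
\]
join $F^1$ and $F^2$ into one section with the same germs.

Start from the sections given by Lemma \ref{compact}, and glue small boxes into rows, rows into slabs, and so on. We obtain a section near any compact subset of a domain of $N$ that is diffeomorphic to $\R^n$. This settles $N=\R^n$.

The set $\R^n\setminus\{0\}$ is the union of the complements of two opposite closed half-lines. Their intersection is simply connected because $n\ge4$, so one more gluing settles this case. If $N=\Sp^n$, gluing two copies of $\R^n$ would give an immersion $\Sp^n\to M_i$. This is impossible, since $M_i$ is noncompact.

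Finally, paths from $o_i$ of $F_i^*g_i$-length at most $D$ converge to paths of $d_N$-length at most $D$. So they stay in $\{b\le D+1\}$ for large $i$.
\end{proof}

\subsection{Charts or necks}

Let $\cyl(a)=\Sp^{n-1}\times(-a,a)$, with the product metric $g_\cyl$ and height function $t$.

\begin{Def}
An \emph{$\eps$-neck of radius $\psi$} is an immersion $\phi:\cyl(1/\eps)\to M$ such that $G=\psi^{-2}\phi^*g=e^{2w}h$, with $\det h=\det g_\cyl$, satisfies
\[
|h-g_\cyl|\le\eps,\qquad w\ge-\eps,\qquad d_G(z,z')\le d_\cyl(z,z')+\eps .
\]
The last inequality is required when $d_\cyl(z,z')\le1/2$ and $|t(z)|,|t(z')|\le1/\eps-2$. The \emph{centers} of the neck are the points of $\phi(\{t=0\})$. Its \emph{collar} is $(\cyl(2),\phi^*g)$.
\end{Def}

We only consider small $\eps$, and necks on which $Ric\ge-\psi^{-2}$. If $\eps\le\eps'$, the restriction of an $\eps$-neck to a translate of $\cyl(1/\eps')$ is an $\eps'$-neck. Volume comparison and Lemma \ref{gehring} give the following facts in $\cyl(1/\eps-20)$, with constants independent of $\eps$.
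\begin{itemize}
\item[(N1)] The $G$-balls of radius $s\le1$ have volume at least $v_0s^n$, where $v_0<\omega_n/2$. Each unit segment $\{a\le t\le a+1\}$ has diameter at most $C$ and volume between $c$ and $C$.
\item[(N2)] On each unit segment $\|e^w\|_{L^{q_0}}\le C$, where $q_0=q_0(n)>n$.
\end{itemize}
The ball of radius $l=\psi/(4\eps)$ about a center $y$ is covered by $\phi(\cyl(1/(2\eps)))$. Hence
\begin{equation}\label{thin}
V(B^g_l(y))\le C_0\eps^{n-1}l^n,\qquad C_0=C_0(n).
\end{equation}

\begin{prop}\label{dich}
For each small $\eps>0$ there are $\Lambda$ and $s_0>0$ with the following property. If $g$ is $1$-controlled on $B^g_1(x)$, then either $x$ has $\Lambda$-charts of all sizes $2^{-j}\le s_0$, or there is an $\eps$-neck of radius at most $\eps^2$ with a center within distance $\eps^2$ of $x$.
\end{prop}

\begin{proof}
Choose $\eta>0$ so that $|x|^{-2m}g_e=e^{2(1-m)t}g_\cyl$ defines an $\eps/2$-neck for all $m\in[1-\eta,1]$. We fix $\Lambda=\Lambda(\eta)$ at the end.

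Let $s(y)$ be the largest number $2^{-j}\le1$ such that $y$ has $\Lambda$-charts of all sizes $2^{-k}$, $k\ge j$. Normal coordinates show that $s$ is locally bounded below. Suppose there are counterexamples $x_i$ with $s(x_i)=c_i\to0$.

Start at $x_i$. As long as possible, move from the current point $y$ to a point within distance $s(y)/\sqrt{c_i}$ where $s$ is smaller. Each move at least halves $s$. So we stop at a point $y_i$ with $d(x_i,y_i)\le2\sqrt{c_i}$. Rescale so that $s(y_i)=1$. The sequence based at $y_i$ is regular with fixed $\Lambda$, and $y_i$ has no $\Lambda$-chart of size $2$. Apply Proposition \ref{limit}.

If $N$ is a cylinder, Lemma \ref{dist} shows that $F_i$ gives an $\eps$-neck centered at $y_i$. In the original scale its radius tends to zero, which is a contradiction. So $N=\R^n$, and we take $o=0$. Put $\psi(\rho)=\rho e^{\bar w(\rho)}$.

Suppose $m\ge1-\eta$, and let $\rho_i\to\infty$ sufficiently slowly. By (\ref{harnack}), (\ref{blowdown}) and Lemma \ref{dist}(a), the metrics induced by $F_i(\rho_i\,\cdot)$, divided by $\psi(\rho_i)^2$, converge conformally to $|x|^{-2m}g_e$ on any fixed shell. Lemma \ref{dist} again gives a forbidden neck.

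Suppose $m<1-\eta$. Then $d\log\psi/d\log\rho\ge\eta$. Fix $\rho$ large, then $\Omega$ large, then $i$ large. By (\ref{blowdown}) and Lemma \ref{dist}, the shell $\{\rho/2<|x|<\rho\}$ has diameter at most $C\psi(\rho)$ and volume at least $c\psi(\rho)^n$ for $F_i^*g_i$. Summing over dyadic shells, we see that $B_\rho$ lies in the ball of radius $l=C\psi(\rho)/\eta$ about $o_i$. This ball has volume at least $vl^n$, where $v=c\eta^n$.

Choose $\rho_0$ with $\psi(\rho_0)=2e^{C_1+1}$. Since $l\to\infty$ as $\rho\to\infty$, Lemma \ref{gehring} applies to $B_{\rho_0}(o_i)$. Together with (\ref{harnack}) and Lemma \ref{dist}(a), it gives for large $i$
\[
w_i\ge\bar w(\rho_0)-C_1-1\ \text{ on }B_{\rho_0}(o_i),\qquad
\Big(\fint_{B_{\rho_0}(o_i)}e^{q(v)w_i}\Big)^{1/q(v)}\le C(v)e^{\bar w(\rho_0)} .
\]
Also $h_i\to g_e$ in $W^{1,n+1/\Lambda}$. So if $\Lambda$ is large in terms of $v$, the map $x\mapsto F_i(o_i+\rho_0x)$ is a $\Lambda$-chart of size $2$ at $y_i$. This is a contradiction.
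\end{proof}

\begin{cor}\label{noncoll}
Suppose $g$ is $1$-controlled on $B^g_1(x)$ and $V(B^g_1(x))\ge v$. Then $x$ has $\Lambda(v)$-charts of all sizes $2^{-j}\le s_0(v)$, and $\int_{B^g_{1/2}(x)}|R_g|\,d\mu_g\le C(v)$.
\end{cor}

\begin{proof}
For $\eps$ small in terms of $v$, (\ref{thin}) and the Bishop--Gromov inequality exclude the neck. The integral bound follows from Lemma \ref{compact}(a) and a covering argument.
\end{proof}

\section{Tubes and the proof of Theorem \ref{local}}

We now fix a small $\eps_0=\eps_0(n)$ with $C_0\eps_0^{n-1}<v_0$. We also require that $1/\eps_0$ be large compared with the constants in (N1) and with the constant $t_1$ below, and that the Martio--Sarvas theorem apply in Lemma \ref{unfold}. None of these conditions is circular.

By (N2) and Lemma \ref{lift}, the middle half of an $\eps_0$-neck of radius $\psi$ lifts along any local isometry $Q\to M$, provided that the ball of radius $C\psi$ about the lifted center is relatively compact. Then (\ref{thin}) holds in $Q$ as well. Taking $Q=M$, or $Q$ a neck of radius $1$, we obtain two consequences.
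\begin{itemize}
\item[(N3)] The radii of the $\eps_0$-necks with a center in a given compact set are bounded below.
\item[(N4)] There is $\delta_0\in(0,1/2)$ such that no $\eps_0$-neck of radius at most $\delta_0$ has a center within distance $\delta_0$ of a center of an $\eps_0$-neck of radius $1$.
\end{itemize}

\subsection{Continuation of necks}

\begin{lem}\label{step}
There are constants $t_1$, $L$ and $\kappa_1<1/(100L)$, with $t_1$ independent of $\eps_0$, such that the following holds. Suppose the collar of an $\eps_0$-neck of radius $1$ is isometrically embedded in $Q$, and its central sphere $\Sigma$ separates $Q$. Suppose $Q$ is $\kappa_1$-controlled on the ball of radius $1/\kappa_1$ about a point $x\in\Sigma$. Then one of the following holds.
\begin{itemize}
\item[(i)] One side of $\Sigma$ lies within distance $L$ of $\Sigma$.
\item[(ii)] There is an $\eps_0/2$-neck in $Q$ of radius at most $L$, centered at $x$. The collar lifts through it to an embedded collar in $\cyl(t_1)$, whose central sphere separates the two ends.
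\end{itemize}
\end{lem}

\begin{proof}
Take counterexamples with $L_i\to\infty$ and $\kappa_i\to0$. By (N1), volume comparison and Corollary \ref{noncoll}, the sequence is regular. Apply Proposition \ref{limit} with $\Omega$ large. By (N2) and Lemma \ref{lift}, the collar lifts to a fixed compact subset of $\Omega$. The lift is injective because its composition with $F_i$ is injective. Let $\tilde\Sigma_i$ be the lifted sphere.

Suppose $\tilde\Sigma_i$ bounds a compact domain $K_i$ in $N$. Then $K_i$ lies in a fixed compact set, which we may assume is in $\Omega$. So its diameter for $F_i^*g_i$ is less than some $D$. Consider a shortest path from $\Sigma$ to a point at distance $D$ from $\Sigma$, on the side corresponding to $K_i$. The path does not meet $\Sigma$ again, so it lifts into $K_i$. Its endpoint is then at distance less than $D$ from $\Sigma$, which is absurd. So no such point exists, and (i) holds for large $i$.

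Otherwise $N$ is a cylinder, of some radius $\psi'$, and $\tilde\Sigma_i$ separates its ends. By Lemma \ref{dist}, $F_i$ gives an $\eps_0/2$-neck of radius $\psi'$. By (N1), the lifted collar has volume at least $c$ and diameter at most $C$. So $\psi'\ge c$, and the collar lies in $\cyl(t_1)$ with $t_1$ depending only on the constants in (N1). Thus (ii) holds for large $i$.
\end{proof}

We say that an $\eps_0$-neck of radius $\psi$ in $M$ \emph{unfolds} if there is a local isometry $Q\to M$ along which its collar lifts to an embedding, such that the central sphere separates $Q$ and its $2\psi/\kappa_1$-neighborhood is relatively compact.

\begin{lem}\label{tube}
For each $\delta>0$ there is $\eps>0$ with the following property. Suppose that $g$ is $1$-controlled on $B^g_5(y)$, that $y$ is a center of an $\eps$-neck of radius at most $\eps^2$, and that every $\eps_0$-neck of radius at most $\delta$ with a center in $B^g_4(y)$ unfolds.

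Then there is a local isometry $\pi:T\to M$, with $\pi(\tilde y)=y$, such that $B^T_2(\tilde y)$ is covered by finitely many compact sets $P_j$ with disjoint interiors. There are numbers $\psi_j\le\delta$ such that
\begin{equation}\label{pieces}
{\rm diam}\,P_j\le C\psi_j,\qquad V(P_j)\ge c\psi_j^n,\qquad\int_{P_j}|R|\le C\psi_j^{n-2},\qquad\sum_j\psi_j\le C .
\end{equation}
Each $\pi(P_j)$ contains a center of an $\eps_0$-neck of radius $\psi_j$.
\end{lem}

\begin{proof}
We may assume that $\delta$ is small and that $1/(4\eps)$ is an integer. Let $\phi$ be the given neck and $\psi_0$ its radius. The manifold $T$ will contain $\cyl(1/(4\eps))$, with $\tilde y$ on its central sphere. The unit segments of this cylinder are the first pieces. We describe the continuation in the forward direction; the backward one is identical.

At stage $j$ we have a manifold $T_j$ with a local isometry to $M$. It consists of the part $\{t<1/(4\eps)\}$ of $\phi$, the pieces added so far, and the forward half of an $\eps_0$-neck $\phi_j$ of radius $\psi_j$. The collar of $\phi_j$ is embedded in $T_j$, and its central sphere $\Sigma_j$ is the front boundary of the last piece. For $j=0$ we take a translate of $\phi$.

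Put $d_j=d_{T_j}(\tilde y,\Sigma_j)$ and $l_0=\psi_0/(8\eps)$. The construction will ensure that $d_j\ge\max\{l_0,\psi_j\}$ and $d_j+C\psi_j<4$.

\emph{The radii stay small.} Consider the segment $\{0\le t\le1\}$ of $\phi_j$. Shortest paths from $\tilde y$ to this segment exist in $T_j$, because a path going far toward either open end can be shortened near a cross-section. The Bishop--Gromov inequality along these paths, together with (N1), gives
\[
c\psi_j^n\le C(d_j/l_0)^n\,V(B^{T_j}_{l_0}(\tilde y))\le C\eps^{n-1}d_j^n .
\]
For $\eps$ small it follows that $\psi_j\le\delta$ and $\psi_j\le\kappa_1d_j/10$. If $d_j>3$ we stop.

\emph{The next piece.} Otherwise unfold $\phi_j$ in a manifold $Q$. Glue the part of $T_j$ behind $\Sigma_j$ to the part of $Q$ ahead of it. After rescaling by $\psi_j$, the resulting noncompact manifold satisfies the hypotheses of Lemma \ref{step}. The side behind $\Sigma_j$ contains $\tilde y$, at distance $d_j>L\psi_j$.

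So in case (i) the side ahead is a compact cap within distance $L\psi_j$ of $\Sigma_j$. We add it to the last piece and stop. By (N1), volume comparison and Corollary \ref{noncoll}, the integral of $|R|$ over the cap is at most $C\psi_j^{n-2}$.

In case (ii) we get an $\eps_0/2$-neck of radius $\psi_{j+1}\le L\psi_j$. Attach its part ahead of the lifted sphere $\Sigma_j$. The new piece is the region between that sphere and $\{t=t_1+3\}$. Let $\phi_{j+1}$ be the $\eps_0$-neck obtained by translating to $t=t_1+3$. The new piece satisfies the first three bounds in (\ref{pieces}), by (N1) and Corollary \ref{noncoll}. Its two boundary spheres are at least $\psi_{j+1}$ apart. Thus $d_j+\psi_{j+1}\le d_{j+1}\le d_j+CL\delta$, as required.

By (N3) the process ends after finitely many steps. The lower bound on the widths of the pieces gives $\sum\psi_j\le C$.
\end{proof}

\subsection{Small necks unfold}

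We use a theorem of Martio and Sarvas \cite{MS1979}: \emph{for a uniform domain in $\R^n$, $n\ge3$, there is $K>1$ such that every nonconstant $K$-quasiregular map of the domain into $\R^n$ is injective.} We need it only for the spherical shell $\cyl(2)$.

\begin{lem}\label{unfold}
There is $\kappa_2>0$ such that an $\eps_0$-neck of radius $\psi$ with center $x$ unfolds whenever $g$ is $\kappa_2\psi^{-2}$-controlled on $B^g_{\psi/\kappa_2}(x)$.
\end{lem}

\begin{proof}
Take counterexamples with constants $\kappa_i\to0$. As long as possible, replace the current neck, of radius $\psi$, by one that does not unfold, has radius at most $\psi/2$, and has a center within distance $\psi/(4\kappa_i)$. By (N3) this stops.

After rescaling we have necks of radius $1$, centered at points $x_i$, that do not unfold. The metric is $4\kappa_i$-controlled on the ball of radius $1/(4\kappa_i)$ about $x_i$. Every $\eps_0$-neck of radius at most $1/2$ with a center in that ball unfolds.

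We claim that the sequence is regular. Fix $D$, put $l=D+1$, and choose $\delta$ with $C\delta l\le\delta_0$, where $C$ is the constant in (\ref{pieces}). Let $\eps$ be given by Lemma \ref{tube}. Suppose that for large $i$ the neck alternative of Proposition \ref{dich} held at a point of $B^{g_i}_D(x_i)$. Lemma \ref{tube}, applied to $l^{-2}g_i$, would put $x_i$ in one of the sets $\pi(P_j)$. This contradicts (N4). So all these points have charts of uniform size, which proves the claim.

Apply Proposition \ref{limit} with $\Omega\subset\R^n$ large. The collar lifts to $\Omega$, and the $2/\kappa_1$-neighborhood of its central sphere is relatively compact. The lift is a local diffeomorphism of a spherical shell into $\R^n$ with dilatation at most $1+C\eps_0$. So it is injective by the Martio--Sarvas theorem. Its central sphere separates $\Omega$ by the Jordan--Brouwer theorem. Thus the neck unfolds in $Q=(\Omega,F_i^*g_i)$, a contradiction.
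\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
By rescaling and covering, it suffices to prove the estimate on a ball of radius $c$ about $x$ when $g$ is $1$-controlled on $B^g_{10}(x)$. Choose $\delta$ so small that Lemma \ref{unfold} applies to every $\eps_0$-neck of radius at most $\delta$ with a center in $B^g_6(x)$. Take $\eps$ from Lemma \ref{tube} and apply Proposition \ref{dich}.

Suppose $x$ has charts of uniform size. Lemmas \ref{compact}(a) and \ref{mult} give $\fint_{B^g_c(x)}|R_g|\le C$. This suffices, because $V(B^g_c(x))\le C$.

Otherwise we have a tube $T$ as in Lemma \ref{tube}, with $d(x,y)\le\eps^2$. Put $l=1/10$. If $\delta$ is small, the pieces meeting $B^T_{3l}(\tilde y)$ lie in $B^T_1(\tilde y)$. Summing over these pieces and using H\"older's inequality, we get
\[
\int_{B^T_{3l}(\tilde y)}|R|\le C\sum\psi_j^{n-2}\le C\Big(\sum\psi_j^n\Big)^{\frac{n-3}{n-1}}\Big(\sum\psi_j\Big)^{\frac2{n-1}}\le C\,V(B^T_{3l}(\tilde y))^{\frac{n-3}{n-1}} .
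\]
Lemma \ref{mult} now gives
\[
\fint_{B^g_l(y)}|R_g|\le C\,V(B^T_{3l}(\tilde y))^{-\frac2{n-1}}\le C\,V(B^g_l(y))^{-\frac2{n-1}} .
\]
Since $B^g_l(y)\supset B^g_{l/2}(x)$, the theorem follows.
\end{proof}

\section{Proof of Theorems \ref{ends}, \ref{main} and \ref{sharp}}

\subsection{Volume comparison on the ends}

Let $M$ be complete, with $Ric_g\ge0$ outside $B^g_a(p)$. The following ball covering property goes back to Liu \cite{Liu1992}. We include the short proof.

\begin{lem}\label{cover}
For each $\mu\in(0,1/8)$ there is $J$ such that, for all large $l$, the annulus $\{l\le r\le2l\}$ is covered by $J$ balls of radius $\mu l$ centered in it.
\end{lem}

\begin{proof}
Cover $\partial B^g_{2a}(p)$ by $J_0$ closed sets of diameter less than $a$. Each set defines a class, consisting of the points reached from $p$ by a shortest path through that set. A shortest path between points $x,x'$ of one class has length less than $r(x)+r(x')-2a$, so it avoids $B^g_a(p)$.

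Take a maximal disjoint family of balls of radius $\mu l/2$ centered in the annulus. Assign each ball to a class containing at least $1/J_0$ of its volume. For a given class, let $B$ be the assigned ball of least volume, and let $x\in B$ belong to the class. Volume comparison from $x$ bounds the volume of the class in $B^g_{3l}(p)$ by $C(\mu)V(B)$. So at most $C(\mu)J_0$ balls are assigned to this class.
\end{proof}

In particular $M$ has finitely many ends. Enlarge $a$ so that they correspond to the unbounded components $E$ of $\{r>a\}$. On $E$, Laplacian comparison shows that
\[
\sigma=\frac{n-1}{r-a}-\Delta r
\]
is a nonnegative measure. If $\mathcal A(s)$ is the derivative of $V(E\cap B^g_s(p))$, then $\mathcal A(s)/(s-a)^{n-1}$ decreases to $|\Sp^{n-1}|\nu_E$. For $\chi\in C_0^\infty(0,\infty)$ we therefore have
\[
\int_E\frac{\chi(r/l)}{(r-a)^{n-1}}\,d\sigma=\int\frac{\chi'(s/l)}l\,\frac{\mathcal A(s)}{(s-a)^{n-1}}\,ds\to0\qquad(l\to\infty).
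\]
Given $l_i\to\infty$, put $g_i=l_i^{-2}g$, $r_i=r/l_i$ and $f_i=r_i^2/2$. It follows that
\begin{equation}\label{laplace}
\Delta_{g_i}f_i-n\to0\quad\text{in total variation on }E\cap\{\lambda^{-1}\le r_i\le\lambda\},\ \text{for each }\lambda>1 .
\end{equation}

\subsection{Ends with Euclidean volume growth}

In this subsection we assume $|W_g|=o(r^{-2})$.

\begin{lem}\label{smooth}
Let $y_i\in E$ satisfy $r_i(y_i)\to r_0\in(0,\infty)$ and $V_{g_i}(B^{g_i}_{r_0/2}(y_i))\ge v>0$. Along a subsequence there are embeddings $F_i:B_\rho\to M$, with $F_i(0)=y_i$, such that $F_i^*g_i$ converges conformally to a smooth metric $g_\infty$ and the measures $R\,d\mu$ converge weakly. The functions $f_i\circ F_i$ converge uniformly to a smooth $f$ with $\nabla^2f=g_\infty$ and $|\nabla f|^2=2f$.
\end{lem}

\begin{proof}
Corollary \ref{noncoll} and Lemma \ref{compact} give immersions $F_i$ with limit $g_\infty=e^{2w}g_e$. By Lemma \ref{mult}, their multiplicity on a small ball is at most some $K$. The functions $f_i\circ F_i$ subconverge uniformly to some $f>0$.

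\emph{Smoothness.} Following Cheeger and Colding \cite{CC1996}, solve $\Delta b_i=n$ on a small geodesic ball about $y_i$, with boundary values $f_i$. The maximum principle bounds $b_i$, and the Cheng--Yau estimate bounds $|\nabla b_i|$ in the interior. Testing (\ref{laplace}) with $b_i-f_i$ gives $b_i-f_i\to0$ in $W^{1,2}$. Since $|\nabla f_i|^2=2f_i$, we get $|\nabla b_i|^2-2b_i\to0$ in $L^1$. Now integrate
\[
\tfrac12\Delta\big(|\nabla b_i|^2-2b_i\big)=|\nabla^2b_i-g_i|^2+Ric(\nabla b_i,\nabla b_i)
\]
against a cutoff function with bounded Laplacian \cite{CC1996}. This gives $\nabla^2b_i-g_i\to0$ in $L^2$ on a smaller ball.

Let $X_i$ be the pullback of $\nabla b_i$ by $F_i$. Its Euclidean components are bounded, because $w_i\ge-C$. The Christoffel symbols of $F_i^*g_i$ converge in $L^2$ by Lemma \ref{compact}. So $X_i$ subconverges weakly in $W^{1,2}$, and a.e., to a field $X$ with
\[
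\nabla^{g_\infty}X={\rm Id},\qquad df=e^{2w}g_e(X,\cdot),\qquad e^{2w}|X|_{g_e}^2=2f .
\]
The first equation implies that $X$ is a conformal Killing field of $g_e$, so $X$ is smooth. At a zero $z$ of $X$, the third equation would give $e^w\ge c/|x-z|$, which contradicts $e^w\in L^n$. So $X$ has no zeros, and $d\log f=2g_e(X,\cdot)/|X|_{g_e}^2$ is smooth. Hence $f$ and $w$ are smooth. The measures converge by Lemma \ref{compact}(b).

\emph{Injectivity.} Suppose $F_i(z_i)=F_i(z_i')$ with $z_i\ne z_i'$ both tending to $0$. Lemma \ref{trans} gives maps $\tau_i\ne{\rm id}$, with $F_i\circ\tau_i=F_i$, that converge in $C^1$ to an isometry of $g_\infty$ fixing $0$. By uniqueness of lifts, $\tau_i$ has no fixed point. By the multiplicity bound, $\tau_i^k={\rm id}$ near $0$ for some $1\le k\le K$, which we may take independent of $i$.

Let $\varrho=d_{g_\infty}(0,\cdot)^2$. The $\tau_i$-invariant function $\sum_{j<k}\varrho\circ\tau_i^j$ converges in $C^1$ to $k\varrho$. So a suitable sublevel set is an invariant closed ball. Brouwer's theorem gives a fixed point, a contradiction. Thus $F_i$ is injective on a ball of fixed radius.
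\end{proof}

\begin{proof}[Proof of Theorem \ref{ends}]
Let $S_v$ be the set of $x\in E$ with $V(B^g_{r(x)/2}(x))\ge v\,r(x)^n$.

\emph{Blow-downs at noncollapsed points.} Take $x_i\in S_v$ with $l_i=r(x_i)\to\infty$. By Lemma \ref{cover}, $(M,g_i,p)$ subconverges in the Gromov--Hausdorff sense to a length space $(Z,p_\infty)$. Let $X$ be the component of $Z\setminus\{p_\infty\}$ containing $\lim x_i$. Volume comparison along paths shows that Lemma \ref{smooth} applies at every point of $X$.

By Lemmas \ref{dist} and \ref{trans}, $X$ is a smooth conformally flat manifold with $Ric\ge0$, and the transition maps converge in $C^1$. The charts therefore patch, as in the Cheeger--Gromov theorem \cite[Chapter 11]{Pe2016}, to embeddings of compact subsets of $X$ into $M$. Under these embeddings distances, volumes and the measures $R\,d\mu$ converge.

Closed annuli in $X$ are compact and $\nabla^2(r^2/2)=g_\infty$. So $X$ is the cone over a closed connected manifold $Y$. Conformal flatness forces $Y$ to have constant curvature, and $Ric\ge0$ forces this curvature to be at least $1$. Hence $Y=(\Sp^{n-1}/\Gamma,\theta^2g_{\Sp^{n-1}})$ with $\theta\le1$.

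We restate this for $M$. For $x\in S_v$ with $s=r(x)\ge s_0(v)$, let $A(x)$ be the set of points joined to $x$ by chains in $\{s/8\le r\le8s\}$ with steps shorter than $s/100$. After rescaling, $A(x)$ is close to an annulus in the cone over a space form $Y(x)$, with an error that tends to $0$ as $s\to\infty$. By volume comparison on the cone, its points with $s/4\le r\le4s$ belong to $S_{cV(Y(x))}$. If $x'\in A(x)$ and $r(x')=s/2$, then $A(x)$ and $A(x')$, when both are defined, agree on their common range of $r$.

\emph{These sets fill the end.} Since $\nu_E>0$, Lemma \ref{cover} gives $v_1>0$ and, for all large $j$, points $x_j\in S_{v_1}$ with $r(x_j)=2^j$. Let $\gamma_j$ be a shortest path from $p$ to $x_j$. Let $\mathcal G$ be the family of shortest paths from $p$ to $A(x_j)\cap\{r\ge2^j\}$. By volume comparison, $\mathcal G$ sweeps out volume at least $cv_1s^n$ in $\{s/2\le r\le s\}$, for $4a\le s\le2^j$.

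Suppose that $s=2^k\le2^j$, that $A(\gamma_j(s))$ is defined, and that it contains the paths of $\mathcal G$ over $s/8\le r\le s$. Then $V(Y(\gamma_j(s)))\ge cv_1$. So $\gamma_j(s/2)\in S_{v_2}$ with $v_2=cv_1$, independently of $j$ and $k$. If $s/2\ge s_0(v_2)$, the same supposition therefore holds at $s/2$. By downward induction, $\gamma_j(2^k)\in S_{v_2}$ for $k_0\le k\le j$, with $k_0$ independent of $j$.

Letting $j\to\infty$, we obtain a ray $\gamma$ with $\gamma(2^k)\in S_{v_2}$ for all $k\ge k_0$. The union of the sets $A_k=A(\gamma(2^k))$ is open and closed in $E\cap\{r>2^{k_0}\}$, and it contains the tail of $\gamma$. Since $E$ has only one end, this union contains all of $E$ outside a compact set. So for large $k$, $A_k$ is the whole annulus in $E$.

\emph{Conclusion.} The cross-sections $Y_k$ of the $A_k$ have volume bounded below, so the groups $\Gamma_k$ lie in finitely many conjugacy classes. The Gromov--Hausdorff distance between $Y_k$ and $Y_{k+1}$ tends to $0$. Hence $\Gamma_k$ is eventually conjugate to a fixed $\Gamma$. Volume convergence gives $\theta_k^{n-1}/|\Gamma|\to\nu_E$.

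The embeddings of consecutive cone annuli differ on their overlap by a map that is $C^1$-close to a homothety. So the cross-sections of one are graphs in the other, and the regions between consecutive cross-sections are products. Thus $E$ is diffeomorphic near infinity to $(0,\infty)\times\Sp^{n-1}/\Gamma$.
\end{proof}

\subsection{The limit formula and its sharpness}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose $|W_g|=O(r^{-2})$. Choose $\mu$ so small that Theorem \ref{local} applies, after rescaling, to the balls of radius $2\mu l$ centered in $\{l\le r\le2l\}$ for large $l$. By Lemma \ref{cover}, each end $E$ satisfies
\[
\int_{E\cap\{l\le r\le2l\}}|R_g|\,d\mu_g\le C(g)\,l^{n-2}\Big(\frac{V(E\cap B^g_{3l}(p))}{l^n}\Big)^{\frac{n-3}{n-1}} .
\]
Summing over dyadic annuli proves (i). It also shows that the ends with $\nu_E=0$ contribute nothing to the limit.

Now let $|W_g|=o(r^{-2})$ and $\nu_E>0$. By the proof of Theorem \ref{ends}, the rescaled measures $R_g\,d\mu_g$ converge on annuli of $E$ to the scalar curvature measure of the cone. The cone has scalar curvature $(n-1)(n-2)(\theta^{-2}-1)r^{-2}$, and its cross-section has volume $\theta^{n-1}|\Sp^{n-1}|/|\Gamma|$. Summing over dyadic annuli again gives
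\[
\lim_{l\to\infty}l^{2-n}\int_{E\cap B^g_l(p)}R_g\,d\mu_g=(n-1)|\Sp^{n-1}|\,\frac{\theta^{n-3}-\theta^{n-1}}{|\Gamma|}.
\]
Substituting $\theta^{n-1}=|\Gamma|\nu_E$ and adding over the ends proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
We use slowly varying cones, as in Colding and Naber \cite{CN2013}. Take a smooth path $h_s$, $0\le s\le1$, of conformal metrics of equal volume on $\Sp^{n-1}$, with $h_0$ the unit round metric and $h_1$ not round. We take the path so close to $h_0$ in $C^2$ that $Ric_{h_s}\ge\frac{n-2}2h_s$. The equality case of the sharp Sobolev inequality gives
\[
\int R_{h_1}\,d\mu_{h_1}>\int R_{h_0}\,d\mu_{h_0}.
\]
After pulling back by diffeomorphisms given by Moser's theorem, we may assume that all $h_s$ have the same volume form.

Choose $f$ with $f=\sin r$ near $0$, $f''<0$ for $r>0$, and $f'=\frac12+\frac1{\log r}$ for large $r$. Let $\chi:\R\to[0,1]$ be smooth and zero on $(-\infty,0]$, and let it be periodic on $[0,\infty)$ with maximum $1$. Put $s(r)=0$ for $r\le r_0$, and $s(r)=\chi(\lambda\log\log r-\lambda\log\log r_0)$ for $r\ge r_0$. Define
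\[
g=dr^2+f(r)^2h_{s(r)} .
\]

For $r\le r_0$ the metric is rotationally symmetric, with $Ric\ge0$ and $W=0$. For $r\ge r_0$, with $r_0$ large, we have $|s'|+r|s''|\le C\lambda/(r\log r)$. Since the volume form of $h_s$ is fixed, for unit vectors $e\perp\partial_r$ we get
\begin{gather*}
Ric(\partial_r,\partial_r)=-(n-1)\frac{f''}f-\frac14|\partial_rh|_h^2\ge\frac{c-C\lambda^2}{r^2\log^2r},\\
|Ric(\partial_r,e)|\le\frac{C\lambda}{r^2\log r},\qquad Ric(e,e)\ge\frac c{r^2}.
\end{gather*}
Here the constants may depend on the path. So $Ric_g\ge0$ for small $\lambda$, and clearly $\nu>0$.

The cone over a round sphere is conformally flat. Hence $r^2|W_g|\le\eps$ if the path is close enough to $h_0$ and $r_0$ is large. Finally, $s(r)$ varies slowly on the logarithmic scale, so with $\theta=1/2$,
\[
l^{2-n}\int_{B^g_l(0)}R_g\,d\mu_g=\frac{\theta^{n-3}}{n-2}\int_{\Sp^{n-1}}R_{h_{s(l)}}\,d\mu_{h_0}-(n-1)\theta^{n-1}|\Sp^{n-1}|+o(1).
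\]
Since $s(l)$ takes both values $0$ and $1$ for arbitrarily large $l$, there is no limit.
\end{proof}

\end{document}
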